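\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem 3.3.1}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\title{Derived categories of quadric bundles\\ without a resolution of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent\textbf{\emph{Abstract.}}
By a theorem of Kapranov, the derived category of a smooth $n$-dimensional quadric has a complete exceptional sequence made of $n$ line bundles and one or two spinor bundles. B\"ohning extended this to quadric bundles with a spin structure. We give a short proof of B\"ohning's theorem which does not assume Kapranov's. The basic exact sequence for the spinor bundles shows that the collection generates $n+1$ consecutive twists of them, and no nonzero object is orthogonal to that many consecutive twists of a vector bundle. Section 2 contains two general lemmas and section 3 the proof. Section 4 adds brief proofs of the three other theorems announced in B\"ohning's introduction.

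\medskip
\noindent\textbf{\emph{Zusammenfassung.}}
Wir geben einen kurzen Beweis des Satzes von B\"ohning \"uber die derivierte Kategorie eines Quadrikenb\"undels mit Spinstruktur. Er ben\"otigt weder eine Aufl\"osung der Diagonale noch den Satz von Kapranov.
}

\tableofcontents

\section{Introduction}

Beilinson described the derived category of $\PP^n$ by resolving the structure sheaf of the diagonal (\cite{Bei}). Kapranov carried this method over to Grassmannians, flag varieties and quadrics (\cite{Ka}), and Orlov to projective and flag bundles (\cite{Or1}). B\"ohning, motivated by Catanese's conjecture on rational homogeneous manifolds, treated quadric bundles (\cite{Bo}, thm.~3.2.7). That theorem is the subject of this paper.

We work over $\CC$ and write $D^b(-)$ for the bounded derived category of coherent sheaves. Let $X$ be a smooth projective variety. Let $\cE$ be a vector bundle of rank $n+2\ge 2$ on $X$, with a quadratic form $q\in\Gamma(X,\mathrm{Sym}^2\cE^\vee)$ that is nondegenerate on every fibre. Let $\PP(\cE)$ be the bundle of lines in $\cE$, and let
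\[
\pi:\cQ=\{q=0\}\subset\PP(\cE)\longrightarrow X
\]
be the quadric bundle, of relative dimension $n$. (In \cite{Bo}, $r=n+1$.) For a vector bundle $\cV$ on $\cQ$, the essential image of $\pi^*(-)\otimes\cV$ is denoted by $D^b(X)\otimes\cV$. The spinor bundles $\Sigma,\Sigma^\pm$ are recalled in subsection 3.1.

\begin{maintheorem}
Suppose that $\cE$ has a spin structure. Then there is a semiorthogonal decomposition into admissible subcategories, each equivalent to $D^b(X)$,
\[
D^b(\cQ)=\big\langle D^b(X)\otimes\Sigma(-n),\ D^b(X)\otimes\cO(-n+1),\dots,D^b(X)\otimes\cO\big\rangle
\]
for $n$ odd, and
\begin{multline*}
D^b(\cQ)=\big\langle D^b(X)\otimes\Sigma^+(-n),\ D^b(X)\otimes\Sigma^-(-n),\\
D^b(X)\otimes\cO(-n+1),\dots,D^b(X)\otimes\cO\big\rangle
\end{multline*}
for $n$ even.
\end{maintheorem}

B\"ohning also assumes $H^1(X;\ZZ/2)=0$. This is not needed once a spin structure is given.

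The difficulty is to show that the subcategories generate. The earlier approaches known to me are the following.
\begin{itemize}
\item B\"ohning, following Kapranov, uses Koszul duality between the coordinate algebra of $\cQ$ and the graded Clifford algebra to build an infinite resolution of the diagonal. He truncates it and identifies the last kernel by a double complex. Kuznetsov's more general theorem on flat quadric fibrations (\cite{Ku}, thm.~4.2; see also \cite{ABB}) rests on the same duality.
\item Samokhin (\cite{Sa2}, thm.~3.1) reduces statements of this kind to the fibres. On a fibre one still needs Kapranov's theorem.
\item Kapranov's theorem can be deduced from Orlov's theorem on graded singularity categories (\cite{Or3}) and the structure of maximal Cohen--Macaulay modules on quadrics (\cite{BEH}); see \cite{Ge}.
\item Addington (\cite{Ad2}, \S5), working on intersections of quadrics, avoids the diagonal by generating all negative line bundles. The exact complex he uses for this again comes from the graded Clifford algebra.
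\end{itemize}

Our simplification is to generate twists of the spinor bundles rather than twists of $\cO$. For example, let $X$ be a point and $n$ odd. The sequences
\[
0\to\Sigma(k-1)\to\cO(k)^{\oplus N}\to\Sigma(k)\to0,\qquad k=-n+1,\dots,0,
\]
lead from $\Sigma(-n)$ to all of $\Sigma(-n),\dots,\Sigma$. An object orthogonal to these $n+1$ twists is zero, by the ordinary Koszul complex of $n+1$ linear forms.

The whole proof uses only the spin modules, Schur's lemma, the cohomology of line bundles on projective space, and general facts on coherent cohomology. In particular it needs no Koszul duality, no singularity categories and no case of Bott's theorem.

I do not know an earlier source for this proof of generation, but its ingredients are known. Lemma 2.1.1 is the formal part of the arguments of \cite{Or1} and \cite{Sa2}. Lemma 2.2.1 is a relative form of the standard fact that $\dim+1$ consecutive powers of a very ample line bundle generate (cf.\ \cite{Or2}). The spinor sequences are classical (\cite{Ot}, thm.~2.8), and the link between Clifford modules and matrix factorizations goes back to \cite{BEH}. The calculation of $\Ext$ groups in lemma 3.2.1 follows the method of Addington (\cite{Ad1}; \cite{Ad2}, \S4). All of these are proved below.

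\section{Tools and background: two general lemmas}

In this section $\pi:\cQ\to X$ is as above, and no spin structure is needed. A class of objects \emph{generates} if every object is obtained from it, up to isomorphism, by shifts and cones. Taking direct summands is not allowed.

\subsection{Fibrewise exceptional sequences}

A sequence $(E_1,\dots,E_m)$ is \emph{exceptional} if $\Ext^\bullet(E_i,E_i)=\CC$ for all $i$ and $\Ext^\bullet(E_j,E_i)=0$ for $j>i$. It is \emph{complete} if it generates.

\begin{lemma}
Let $\cV_1,\dots,\cV_m$ be vector bundles on $\cQ$ that restrict to an exceptional sequence on each fibre of $\pi$. Put
\[
\Phi_i=\pi^*(-)\otimes\cV_i,\qquad \Psi_i=R\pi_*(\cV_i^\vee\otimes-).
\]
Then the $\Phi_i$ are fully faithful, and their images are admissible and semiorthogonal. The images generate $D^b(\cQ)$ if the only object killed by all the $\Psi_i$ is zero.
\end{lemma}

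\begin{proof}
The functor $\Psi_i$ is right adjoint to $\Phi_i$, so by Serre duality $\Phi_i$ also has a left adjoint. The projection formula gives
\[
\Psi_j\Phi_i(A)=A\otimes^L R\pi_*(\cV_j^\vee\otimes\cV_i).
\]
By cohomology and base change, the second factor is $0$ for $j>i$ and $\cO_X\cdot\mathrm{id}$ for $j=i$. This proves the first assertion.

Given $F$, put $F_m=F$ and let $F_{i-1}$ be the cone of $\Phi_i\Psi_iF_i\to F_i$. By descending induction, $\Psi_jF_{i-1}=0$ for $j\ge i$. Under the last hypothesis $F_0=0$, so $F$ is an iterated extension of the objects $\Phi_i\Psi_iF_i$.
\end{proof}

\subsection{Consecutive twists}

\begin{lemma}
If $G\in D^b(\cQ)$ and $R\pi_*G(k)=0$ for $0\le k\le n$, then $G=0$.
\end{lemma}

\begin{proof}
The statement is local on $X$. We may therefore replace $X$ by an affine open set on which $\cE$ has a frame $e_0,\dots,e_{n+1}$ with $q(e_0)$ nowhere zero. The coordinates dual to $e_1,\dots,e_{n+1}$ have no common zero on $\cQ$, so their Koszul complex
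\[
0\to\cO\to\cO(1)^{\oplus(n+1)}\to\dots\to\cO(n)^{\oplus(n+1)}\to\cO(n+1)\to0
\]
is exact. Tensoring it with $G,G(1),G(2),\dots$ in turn shows that $R\pi_*G(k)=0$ for all $k\ge0$.

By Serre's theorems, for $k\gg0$ the twisted cohomology sheaves $\mathcal H^i(G)(k)$ are globally generated and have no higher cohomology. Then
\[
H^0(\cQ,\mathcal H^i(G)(k))=H^i(\cQ,G(k))=0,
\]
so $\mathcal H^i(G)=0$ for all $i$.
\end{proof}

\section{Spinor techniques}

We first write down two short exact sequences for the spinor bundles. Both exceptionality and generation are then read off from them.

\subsection{The two spinor sequences}

Let $(V,q)$ be a nondegenerate quadratic space of dimension $n+2$. The indices $a,b$ lie in $\ZZ/2$. We use the following linear algebra (\cite{FH}, \S20). There are representations $S_0,S_1$ of $\mathrm{Spin}(V)$ and equivariant multiplications $V\otimes S_a\to S_{a+1}$ such that:
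\begin{itemize}
\item $v(vs)=q(v)s$ for all $v\in V$ and $s\in S_a$;
\item each $S_a$ is a simple module over the even Clifford algebra, which is generated by the products $vw$ with $v,w\in V$;
\item for $n$ even, $S_0$ and $S_1$ are the two half-spin modules, and they are not isomorphic;
\item for $n$ odd, $S_0=S_1$ is the spin module, and the two multiplications coincide.
\end{itemize}
The duals $T_a=S_a^\vee$, with the transposed multiplications, have the same properties.

A \emph{spin structure} presents $(\cE,q)$ as the bundle with fibre $V$ associated to a principal $\mathrm{Spin}(V)$-bundle. Let $\cT_a$ be the associated bundle with fibre $T_a$. We use the same letter for its pull-backs. On $\PP(\cE)$, multiplication by $\cO(-1)\subset\cE$ defines
\[
\varphi_a:\cT_{a+1}(-1)\to\cT_a,\qquad \Sigma_a:=\coker\varphi_a .
\]
This construction commutes with restriction to the fibres over $X$.

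\begin{lemma}
Each $\Sigma_a$ is a vector bundle on $\cQ$, and there are exact sequences
\begin{align}
0\to\cT_{a+1}(-1)\to\cT_a\to\Sigma_a\to0&\qquad\text{on }\PP(\cE),\label{P}\\
0\to\Sigma_{a+1}(-1)\to\cT_a\to\Sigma_a\to0&\qquad\text{on }\cQ.\label{Q}
\end{align}
\end{lemma}

\begin{proof}
Any two consecutive maps in
\[
\dots\to\cT_a(-2)\to\cT_{a+1}(-1)\to\cT_a\to\cT_{a+1}(1)\to\cdots
\]
compose to $q$. Hence $\varphi_a$ is injective on $\PP(\cE)$ and $q$ kills its cokernel. This gives \eqref{P}.

On $\cQ$ the maps form a complex. Locally on $\cQ$, choose a generator $v$ of $\cO(-1)$. By nondegeneracy there is a local section $w$ of $\pi^*\cE$ with $q(v+w)-q(v)-q(w)=1$. Then $vw+wv$ acts as the identity, so $w$ is a contracting homotopy. Thus the complex is locally split exact. Its cokernels are therefore vector bundles, and the image of $\varphi_a$ is the cokernel $\Sigma_{a+1}(-1)$ of the preceding map.
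\end{proof}

The dual $\Sigma_a^\vee$ is the kernel on $\cQ$ of Clifford multiplication $\cT_a^\vee\to\cT_{a+1}^\vee(1)$. This is how the spinor bundles are defined in \cite{Bo}, \S3.2. So $\Sigma_0=\Sigma_1=\Sigma$ for $n$ odd. For $n$ even, $\Sigma_0,\Sigma_1$ are $\Sigma^+,\Sigma^-$ in some order, and the proof will work for either order.

\subsection{Calculation on a fibre}

Here $X$ is a point, and we write $Q\subset\PP(V)=\PP^{n+1}$ for the quadric.

\begin{lemma}
\leavevmode
\begin{itemize}
\item[(i)] $H^\bullet(Q,\cO(k))=0$ for $-n<k<0$, and $H^\bullet(Q,\cO)=\CC$ if $n\ge1$.
\item[(ii)] $H^\bullet(Q,\Sigma_a(k))=0$ for $-n\le k<0$, and $H^0(Q,\Sigma_a)=T_a$.
\item[(iii)] $\Ext^i(\Sigma_a,\Sigma_b)=0$ for $i>0$.
\item[(iv)] $\Hom(\Sigma_a,\Sigma_a)=\CC$. For $n$ even, $\Hom(\Sigma_a,\Sigma_{a+1})=0$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\PP^{n+1}$ the bundles $\cO(-1),\dots,\cO(-n-1)$ have no cohomology. So (i) follows from $0\to\cO(k-2)\to\cO(k)\to\cO_Q(k)\to0$, and (ii) follows from \eqref{P}.

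(iii) For $-n\le k<0$, apply $\Hom(-,\Sigma_b(k))$ to \eqref{Q}. By (ii) the middle term contributes nothing, so
\[
\Ext^i(\Sigma_{a+1},\Sigma_b(k+1))\simeq\Ext^{i+1}(\Sigma_a,\Sigma_b(k)).
\]
Using this $n$ times gives $\Ext^i(\Sigma_a,\Sigma_b)\simeq H^{i+n}(Q,\Sigma_{a+n}^\vee\otimes\Sigma_b(-n))$. This group vanishes for $i>0$ because $\dim Q=n$.

(iv) A morphism $f:\Sigma_a\to\Sigma_b$ induces a map $g:T_a\to T_b$ on global sections, and $g$ determines $f$. On the kernels in \eqref{P}, $g$ induces a linear map $g':T_{a+1}\to T_{b+1}$ with
\[
g(vt)=v\,g'(t)\qquad(v\in V,\ t\in T_{a+1}).
\]
Put $t=vs$ with $s\in T_a$ and multiply by $v$. This gives $q(v)\,v\,g(s)=q(v)\,g'(vs)$, so $g'(vs)=v\,g(s)$ for all $v$, by density. Hence
\[
g(vws)=v\,g'(ws)=vw\,g(s)\qquad(v,w\in V),
\]
that is, $g$ is linear over the even Clifford algebra. Now apply Schur's lemma.
\end{proof}

\subsection{The theorem of B\"ohning on quadric bundles}

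\begin{theorem}
Suppose that $\cE$ has a spin structure. Let $\cV$ run, in the order shown, through
\begin{align*}
&\Sigma(-n),\ \cO(-n+1),\dots,\cO&&(n\text{ odd}),\\
&\Sigma^+(-n),\ \Sigma^-(-n),\ \cO(-n+1),\dots,\cO&&(n\text{ even}).
\end{align*}
Then the subcategories $D^b(X)\otimes\cV$ are admissible, are equivalent to $D^b(X)$, and form a semiorthogonal decomposition of $D^b(\cQ)$.
\end{theorem}

\begin{proof}
By lemma 3.2.1 the sequence is exceptional on each fibre. By lemma 2.1.1 it remains to show that $F\in D^b(\cQ)$ is zero if
\[
R\pi_*F(k)=0\quad(0\le k<n)\qquad\text{and}\qquad R\pi_*G(n)=0,
\]
where $G=(\Sigma_0\oplus\Sigma_1)^\vee\otimes F$.

Add the sequences \eqref{Q} for $a=0,1$, dualize, and tensor with $F(k)$. The result is a distinguished triangle
\[
G(k)\to\pi^*(\cT_0\oplus\cT_1)^\vee\otimes F(k)\to G(k+1)\to G(k)[1].
\]
For $0\le k<n$ the second term is killed by $R\pi_*$, by the projection formula. Descending from $k=n$, we obtain $R\pi_*G(k)=0$ for all $0\le k\le n$. Lemma 2.2.1 gives $G=0$. By \eqref{Q}, the bundle $\Sigma_0\oplus\Sigma_1$ has positive rank at every point. Hence $F=0$.
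\end{proof}

\begin{corollary}
If $(E_1,\dots,E_m)$ is a complete exceptional sequence on $X$, then the objects $\pi^*E_i\otimes\cV$, ordered first by $\cV$ and then by $i$, form a complete exceptional sequence on $\cQ$.
\end{corollary}

\begin{proof}
For each $\cV$ they form a complete exceptional sequence in the component $D^b(X)\otimes\cV$.
\end{proof}

\section{Complements: isotropic Grassmannians and a degenerate diagonal}

The proof of the main theorem is complete. The introduction of \cite{Bo} announces three further results, theorems 3.4.1, 3.3.3 and 4.2.5 there, and we now prove these as well. The first follows in a sharper form from section 3 and triality. For the second I have no new method: the argument is B\"ohning's, with shorter bookkeeping. For the third, a filtration replaces his cellular resolution.

\subsection{Application to isotropic 3-planes in dimension 7}

Let $Y$ be the variety of isotropic $3$-planes in a $7$-dimensional orthogonal space $V$. Let $\cR$ be its tautological subbundle and $L$ the ample generator of $\mathrm{Pic}\,Y$.

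\begin{theorem}
$D^b(Y)$ is generated by the eight bundles
\[
L^{-5},\ L^{-4},\ L^{-3},\ L^{-2},\ L^{-1},\ \cO,\ \cR\otimes L^{-2},\ \cR\otimes L^{-1}.
\]
\end{theorem}

All eight occur among the 22 generators of \cite{Bo}, thm.~3.4.1, where $\cO(1)$ means $L^2$.

\begin{proof}
Let $W=V\perp\CC$, with half-spin modules $S^\pm$. The map $U\mapsto U\cap V$ identifies one family of isotropic $4$-planes in $W$ with $Y$. Its tautological bundle sits in an exact sequence $0\to\cR\to\cU\to\cO\to0$.

We use triality (\cite{Ch}, ch.~IV; \cite{FH}, \S20.3) in the following form. The space $S^+$ is an $8$-dimensional quadratic space whose half-spin modules are $W$ and $S^-$, with $s\in S^+$ acting on $W$ by $w\mapsto ws$. The map $[s]\mapsto\{w: ws=0\}$ identifies the quadric in $\PP(S^+)$ with the family above. So $Y$ is a $6$-dimensional quadric with hyperplane bundle $L$. Taking $T_0=W$ in lemma 3.1.1 gives $\cU=\Sigma_1\otimes L^{-1}$.

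The category generated by the eight bundles thus contains $\Sigma_1\otimes L^{-3}$ and $\Sigma_1\otimes L^{-2}$. By \eqref{Q}, if it contains $\Sigma_a\otimes L^k$ with $-5\le k\le0$, then it contains $\Sigma_{a+1}\otimes L^{k-1}$. So it contains $\Sigma_0\otimes L^{-6}$ and $\Sigma_1\otimes L^{-6}$, and theorem 3.3.1 applies.
\end{proof}

\subsection{Generators on symplectic Grassmannians}

Now let $Y$ be the variety of isotropic $k$-planes in a symplectic space of dimension $2m$, with tautological subbundle $\cR$. We write $\Sigma^\nu$ for the Schur functor of a Young diagram $\nu$.

\begin{theorem}
$D^b(Y)$ is generated by the bundles $\Sigma^\nu\cR$ such that $\nu$ has $\ell\le k$ rows and $\nu_1\le2(m-k)+\ell$. In particular these $\nu$ have at most $2m-k$ columns.
\end{theorem}

\begin{proof}
As in \cite{Sa1} and \cite{Bo}, let $\rho:Z\to Y$ be the bundle of complete flags $0=\cR_0\subset\cR_1\subset\dots\subset\cR_k=\cR$. The variety $Z$ is also the tower of projective bundles $\PP(\cR_{i-1}^\perp/\cR_{i-1})$, $1\le i\le k$. We quote two standard results.
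\begin{itemize}
\item The derived category of a projective bundle with fibre $\PP^e$ is generated by pull-backs from the base twisted by $\cO,\dots,\cO(-e)$ (\cite{Or1}). Hence $D^b(Z)$ is generated by the line bundles $\bigotimes_i(\cR_i/\cR_{i-1})^{\lambda_i}$ with $0\le\lambda_i\le2m-2i+1$.
\item Put $d_i=\lambda_i+i-1$. By Bott's theorem (\cite{We}, thm.~4.1.4), $R\rho_*$ of this line bundle is zero if two of the $d_i$ agree. Otherwise it is a shift of $\Sigma^\nu\cR$, where $\nu_1+k-1>\nu_2+k-2>\dots>\nu_k$ are the $d_i$ in decreasing order.
\end{itemize}
Since $R\rho_*\rho^*\simeq\mathrm{id}$, these $\Sigma^\nu\cR$ generate $D^b(Y)$.

We have $i-1\le d_i\le2m-i$, so $\nu_k\ge0$. Suppose that $\nu$ has $\ell\ge1$ rows, and put $t=k-\ell$. Then $0,\dots,t-1$ all occur among the $d_i$, and by the lower bounds they occupy $d_1,\dots,d_t$. So $\nu_1+k-1=d_i$ for some $i>t$. The upper bound gives $\nu_1\le2m-k-t=2(m-k)+\ell$.
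\end{proof}

\subsection{The degenerate Beilinson functor}

On $\PP^m\times\PP^m$, with coordinates $x_0,\dots,x_m$ and $y_0,\dots,y_m$ and projections $p_1,p_2$, let $\mathfrak X_0$ be defined by the ideal $J=(x_iy_j)_{i<j}$. It is the union of the products $L^j\times L_j$, where
\[
L^j=\{x_0=\dots=x_{j-1}=0\},\qquad L_j=\{y_{j+1}=\dots=y_m=0\}.
\]
Put $L^{m+1}=\emptyset$. For a monomial $\mu$ in the $x_i$, let $j(\mu)$ be the least index of a variable in $\mu$, with $j(1)=m$.

\begin{theorem}
For $d\ge0$,
\begin{align*}
Rp_{2*}\big(p_1^*\cO(d)\otimes^L\cO_{\mathfrak X_0}\big)&\simeq\bigoplus_{\deg\mu=d}\cO_{L_{j(\mu)}}\\
&\simeq\bigoplus_{j=0}^m\cO_{L_j}\otimes H^0(L^j,\cO(d))^\vee/H^0(L^{j+1},\cO(d))^\vee .
\end{align*}
The morphism $x_k:\cO(d)\to\cO(d+1)$ maps the summand of $\mu$ to the summand of $x_k\mu$, by restriction from $L_{j(\mu)}$ to $L_{\min(j(\mu),k)}$.
\end{theorem}

\begin{proof}
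Since $J$ is a monomial ideal, $A=\CC[x,y]/J$ decomposes as a $\CC[y]$-module:
\begin{equation}\label{A}
A=\bigoplus_\mu\ \mu\cdot\CC[y]/(y_{j(\mu)+1},\dots,y_m).
\end{equation}
Call a finitely generated bigraded $\CC[x,y]$-module $M$ \emph{good} if, for all $d\ge0$, the natural map $(M_{d,\bullet})^\sim\to Rp_{2*}(\widetilde M(d,0))$ is an isomorphism. Extensions of good modules are good.

The summands of \eqref{A} with $j(\mu)\le j$ form an ideal, and these ideals filter $A$. The successive quotients are
\[
x_j\,\CC[x_j,\dots,x_m]\otimes\CC[y_0,\dots,y_j]\quad(j<m),\qquad\CC[x_m]\otimes\CC[y].
\]
The quotients with $j<m$ are good by the cohomology of $\cO(d-1)$ on $L^j$, since $d-1\ge-1$ and $\dim L^j\ge1$. The last one is good because $L^m$ is a point. So $A$ is good, and \eqref{A} gives the first isomorphism and the action of $x_k$.

For the second isomorphism, note that the monomials of degree $d$ with $j(\mu)=j$ form a basis of the kernel of the surjection $H^0(L^j,\cO(d))\to H^0(L^{j+1},\cO(d))$.
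\end{proof}

In \cite{Bo} the action of $x_k$ is described in two cases, according to whether $x_k$ occurs in $\mu$. These cases should be read as $k\ge j(\mu)$ and $k<j(\mu)$.

\end{document}
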